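# Optimal discrete exterior complex scaling for the one-dimensional transport of Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many absorbing sites are needed to replace a semi-infinite lead of a discretized atomic waveguide. For a propagation time $T$ and an error $\varepsilon=e^{-\Lambda}$ in the response of the lead, the minimal number is $\tau(4\Lambda-\tau)/2\pi^2+O(\Lambda\ln\Lambda)$, where $\tau=\min(\ln T,2\Lambda)$. It is attained by an explicit exterior complex scaling of the lattice, which requires no smoothing. No other absorber does better, even if it is nonlinear or time-dependent. The scaled layer is passive and therefore defines a Lindblad equation with one jump operator per lead. We prove that this equation reproduces the many-body state of an interacting scattering region, with an error that is polynomial in $T$ and independent of the interaction strength.

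## 1 Introduction

In a guided atom laser, atoms are outcoupled from a trapped condensate into a waveguide [1], where they can be scattered at well-defined energy. The source emits continuously, so a long simulation has to remove the outgoing flux at the ends of the numerical grid. In a many-body calculation each site spent on this task is an additional bosonic mode. The absorber must then be small, and it must generate a legitimate quantum evolution.

Dujardin, Saenz and Schlagheck [2] treated the mean-field version of this problem by *smooth exterior complex scaling* (SECS). They found numerically that SECS agrees with exact transparent boundary conditions, and that it is faster than both these conditions and a complex absorbing potential. Their discretization is accurate only if the scaling is ramped up slowly, and it comes without an error estimate. The many-body problem was left to later work.

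The ramp can be avoided. Layers without discretization reflections were built from elements of complex length by Guddati and coworkers [3], and from discrete complex analysis by Chern [4]. Their optimization is a problem of rational approximation, solved near-optimally for Helmholtz problems in Ref. [5]. For the wave equation, $O(\ln T\ln\varepsilon^{-1})$ auxiliary variables are known to suffice [6]. Root-exponential convergence at square-root singularities goes back to Newman [7], and the benefit of tapering the density of nodes is explained in Ref. [8]. We use both the elements of Ref. [3] and this taper.

Alternatively, the memory kernel of the lead can be approximated by a sum of exponentials [9], or *pseudomodes*. For analytic spectral densities, $O(\ln\varepsilon^{-1}\ln(T/\varepsilon))$ modes suffice [10]. Huang *et al.* [11] obtained $O(\ln^2\varepsilon^{-1})$ modes uniformly in $T$ for band edges such as ours. They also noted an intermediate regime in which the number appears to grow like $\ln T$. A sum of exponentials with nonnegative spectral density can be realized by coupled Lindblad modes [12–14]. Trowbridge [15] constructed such densities with $O(\ln^2\varepsilon^{-1})$ poles, and gave a lower bound of squared-logarithmic order for gapless fermionic baths. To our knowledge, these results fix neither the constant nor the joint dependence on $T$ and $\varepsilon$, and they leave open whether a Lindblad absorber needs more modes than an unphysical one.

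The aim of this paper is to settle these questions for the waveguide of Ref. [2]. With time measured in units of the inverse hopping strength, define

$$
M_0(T,\Lambda)=\frac{2}{\pi^2}\int_{|\sigma|\le\frac12\ln T}(\Lambda-|\sigma|)_+\,d\sigma=\frac{\tau(4\Lambda-\tau)}{2\pi^2},\qquad \tau=\min(\ln T,2\Lambda). \tag{1}
$$

We show that the smallest absorber with error $\varepsilon=e^{-\Lambda}$ has

$$
M_{\min}(T,\varepsilon)=M_0(T,\Lambda)+O(\Lambda\ln\Lambda) \tag{2}
$$

sites as $\varepsilon\to0$, uniformly in $1\le T\le\infty$. The first term dominates whenever $\ln T\gg\ln\Lambda$. The model is described in Sec. 2, and the error of an absorber is defined in Sec. 3. Section 4 introduces the scaled layer. In Sec. 5 we prove Eq. (2), show that the layer is passive, and apply it to populated leads and to interacting atoms. All results are analytical.

## 2 Bose-Hubbard waveguide with a reservoir

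We take the model of Ref. [2] and set $\hbar$ and the hopping strength to one:

$$
\hat H=-\sum_{\ell\in\mathbb Z}(\hat a^\dagger_{\ell+1}\hat a_\ell+\text{h.c.})+\sum_{\ell=1}^{L}\Big[V_\ell\hat n_\ell+\frac{g_\ell}{2}\hat n_\ell(\hat n_\ell-1)\Big]+\mu\hat b^\dagger\hat b+\big(\kappa(t)\hat a^\dagger_{\ell_S}\hat b+\text{h.c.}\big). \tag{3}
$$

The scattering region $\mathcal Q=\{1,\dots,L\}$, with $L\ge2$, contains the source site $\ell_S$. The real numbers $V_\ell$ and $g_\ell$ are arbitrary, and $\kappa(t)$ is continuous. At $t=0$ the reservoir mode $\hat b$ holds $N$ atoms and the chain is empty. The atom laser corresponds to $N\to\infty$ at fixed $N|\kappa|^2$. In this limit the quantity

$$
\bar N=N\Big(\int_0^T|\kappa(t)|\,dt\Big)^2 \tag{4}
$$

stays finite for finite $T$. It will bound the mean number of outcoupled atoms.

The mean-field description is the discrete Gross-Pitaevskii equation

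$$
i\dot\psi_\ell=-\psi_{\ell-1}-\psi_{\ell+1}+(V_\ell+g_\ell|\psi_\ell|^2)\psi_\ell+\delta_{\ell,\ell_S}\kappa(t)\sqrt N e^{-i\mu t}, \tag{5}
$$

with $V_\ell=g_\ell=0$ outside $\mathcal Q$.

## 3 Transparent boundaries and the error of an absorber

Consider one of the two leads. Relabel its sites $1,2,\dots$, and let $f(t)=\psi_0(t)$ be the amplitude on the adjacent site of $\mathcal Q$. If the lead is initially empty, it responds with [2]

$$
\psi_1(t)=(\mathcal Kf)(t)=i\int_0^tK(t-t')f(t')\,dt',\qquad K(t)=\int_{-2}^{2}\frac{d\omega}{2\pi}\sqrt{4-\omega^2}\,e^{-i\omega t}=\frac{J_1(2t)}{t}. \tag{6}
$$

Under the transform $f\mapsto\int_0^\infty fe^{i\omega t}dt$, the operator $\mathcal K$ becomes multiplication by the root $\lambda(\omega)$ of $\lambda+\lambda^{-1}=-\omega$ with $|\lambda|\le1$. In particular $\|\mathcal K\|\le1$ on $L^2$. We write

$$
w=\sqrt{\frac{\omega-2}{\omega+2}}=e^{\sigma+i\varphi},\qquad \lambda=\frac{w-1}{w+1}. \tag{7}
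$$

The half-plane $\operatorname{Im}\omega\ge0$ corresponds to the quadrant $0\le\varphi\le\pi/2$. Imaginary $w$ describes propagating waves and real $w$ evanescent ones. The band edges lie at $\sigma=\pm\infty$.

By an *absorber of size $M$* we mean any causal rule $f\mapsto\mathcal Af$ with the following property. For every $t_1$, the output after $t_1$ depends on the input before $t_1$ only through a vector in $\mathbb C^M$, which is a continuous function of that input. This covers complex absorbing potentials and SECS on $M$ sites, sums of $M$ exponentials, and nonlinear or time-dependent schemes with $M$ amplitudes. The absorber has *error at most $\varepsilon$* if

$$
\|\mathcal Af-\mathcal Kf\|_{L^2(0,T)}\le\varepsilon\|f\|_{L^2(0,T)}\quad\text{for all }f. \tag{8}
$$

No assumption is made on the spectrum of $f$, since interactions and fluctuations can populate the whole band. We denote by $M_{\min}(T,\varepsilon)$ the smallest size for which Eq. (8) can be met.

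Suppose that $\mathcal A$ has the form (6), with a kernel $K_M$ whose multiplier $m(\omega)$ is bounded and analytic in the upper half-plane. Plancherel's theorem with the weight $e^{-\gamma t}$, $\gamma\ge0$, shows that its error is at most

$$
e^{\gamma T}\sup_{\operatorname{Im}\omega=\gamma}|m(\omega)-\lambda(\omega)|. \tag{9}
$$

Below, $C$ and $c$ are positive absolute constants. We also note from the integral in Eq. (1) that a change of $\Lambda$ or of $\ln T$ by $O(\ln\Lambda)$ changes $M_0$ by $O(\Lambda\ln\Lambda)$.

## 4 Discrete exterior complex scaling

The lead equation $\omega\psi_\ell+\psi_{\ell-1}+\psi_{\ell+1}=0$ is the stationarity condition of a sum over bonds. The bond between the sites $j$ and $j+1$ contributes

$$
\frac{\omega+2}{4}\,q_j(\psi_j+\psi_{j+1})^2+\frac{\omega-2}{4}\,q_j^{-1}(\psi_j-\psi_{j+1})^2
$$

with $q_j=1$. In the manner of Ref. [3], we scale the lattice by giving each bond a complex length $q_j$ with $\operatorname{Re}q_j>0$. We keep $M$ sites, impose $\psi_{M+1}=0$, leave $q_0=q_1=1$, and add a weak loss $\eta>0$ on site 1. With $c_j=(q_j+q_j^{-1})/2$ and $s_j=(q_j-q_j^{-1})/2$, the layer obeys

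$$
\frac i2\big[s_{\ell-1}\dot\psi_{\ell-1}+(c_{\ell-1}+c_\ell)\dot\psi_\ell+s_\ell\dot\psi_{\ell+1}\big]=-c_{\ell-1}\psi_{\ell-1}-c_\ell\psi_{\ell+1}-(s_{\ell-1}+s_\ell+i\eta\delta_{\ell,1})\psi_\ell \tag{10}
$$

for $1\le\ell\le M$. The equations in $\mathcal Q$ are unchanged. Up to the factor $i$, the tridiagonal matrix on the left has the form $\frac14\sum_j(q_j|\psi_j+\psi_{j+1}|^2+q_j^{-1}|\psi_j-\psi_{j+1}|^2)$. Its real part is positive definite, so Eq. (10) can be solved for $\dot\psi$ in $O(M)$ operations.

The response of the layer can be calculated exactly. Put $A_j=c_j\omega/2+s_j$ and $B_j=s_j\omega/2+c_j$, and define $Y_j$ by $Y_j\psi_j=A_j\psi_j+B_j\psi_{j+1}$. For the infinite lead this quantity equals

$$
Y_\infty=\frac\omega2+\lambda=\frac{(\omega+2)w}{2}=\frac{2w}{1-w^2}.
$$

One has $A_j^2-B_j^2=Y_\infty^2$ and $A_j\pm Y_\infty=(\omega+2)(q_j\pm w)^2/4q_j$. Eliminating the sites from the far end gives $Y_M=A_M$ and $Y_j=A_j-B_j^2/(A_j+Y_{j+1})$, that is,

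$$
Y_j\pm Y_\infty=\frac{(A_j\pm Y_\infty)(Y_{j+1}\pm Y_\infty)}{A_j+Y_{j+1}}.
$$

Taking the ratio of these two relations and iterating, we obtain

$$
Y_1=Y_\infty\frac{1+r}{1-r},\qquad r=\lambda^2R,\qquad R=\prod_{j=2}^M\Big(\frac{q_j-w}{q_j+w}\Big)^2. \tag{11}
$$

Up to a sign, $r$ is the reflection amplitude. It does not depend on the order of the bonds, so no smoothing is required. The equation on site 1 now gives $\psi_1=m\psi_0$ with

$$
m=\frac{-1}{\omega/2+Y_1+i\eta},\qquad m-\lambda=\frac{\lambda^2(\Delta+i\eta)}{1-\lambda(\Delta+i\eta)},\qquad \Delta=Y_1-Y_\infty. \tag{12}
$$

In the quadrant, $|\lambda^2Y_\infty|\le2|w|/|1+w|^2\le2e^{-|\sigma|}$. Wherever $|R|<1$ we therefore have

$$
|\Delta|\le4e^{-|\sigma|}\frac{|R|}{1-|R|}. \tag{13}
$$

According to Eq. (11), a bond acts appreciably only on waves with $|w|$ comparable to $|q_j|$. Lengths of order one, as in SECS, thus absorb slow waves poorly. We spread the lengths over many scales instead. For a parameter $\Lambda\ge12$, define the mesh $\sigma_k$, $k\in\mathbb Z$, by

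$$
\int_0^{\sigma_k}\nu(\sigma)\,d\sigma=k,\qquad \nu(\sigma)=1+\frac{2}{\pi^2}(\Lambda-|\sigma|)_+ . \tag{14}
$$

With $\tau$ from Eq. (1), set

$$
d=\ln2\Lambda,\qquad S_1=\frac\tau2+1+d,\qquad S_2=S_1+3d,\qquad \eta=7e^{-\Lambda}.
$$

The lengths $q_2,\dots,q_M$ are, in any order, the numbers

$$
e^{\sigma_k+i\pi/4}\quad\text{for }|\sigma_k|\le S_1,\qquad\qquad e^{\sigma_k}\quad\text{for }S_1<|\sigma_k|\le S_2. \tag{15}
$$

The rotated bonds provide the absorption. The unrotated ones serve to make the layer passive.

The number of mesh points in $[-S,S]$ differs from $\int_{-S}^S\nu$ by at most one. Hence

$$
M\le M_0(T,\Lambda)+2+2S_2+\frac{4\Lambda}{\pi^2}(1+4d)=M_0(T,\Lambda)+O(\Lambda\ln\Lambda). \tag{16}
$$

The number of rotated bonds is at most $1+2S_1+2\Lambda^2/\pi^2\le\Lambda^2$.

## 5 Results

### 5.1 Empty leads: accuracy of the layer

For $q=e^{\sigma_k+i\theta}$ we have

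$$
\Big|\frac{q-w}{q+w}\Big|^2=\frac{\cosh(\sigma-\sigma_k)-\cos(\varphi-\theta)}{\cosh(\sigma-\sigma_k)+\cos(\varphi-\theta)}.
$$

This is at most one in the quadrant for every bond. If $|\varphi-\theta|\le\pi/4$, it is at most $e^{-G(\sigma-\sigma_k)}$, where

$$
G(x)=\ln\frac{\sqrt2\cosh x+1}{\sqrt2\cosh x-1}=4\sum_{n\ \mathrm{odd}}\frac{\cos(n\pi/4)}{n}e^{-n|x|}.
$$

The function $G$ decreases with $|x|$, and $G(0)<1.77$. Termwise integration gives $\int G=\pi^2/2$. Moreover $G=2\operatorname{artanh}y$ with $y=1/(\sqrt2\cosh x)$, so convexity gives $G\le2.5y\le4e^{-|x|}$.

We claim that

$$
\sum_{|\sigma_k|\le S}G(\sigma-\sigma_k)\ge\max(\Lambda-|\sigma|,1)\qquad\text{for }|\sigma|\le S-d. \tag{17}
$$

This follows by adding three estimates.

1. The integral $\int G(\sigma-x)\nu(x)\,dx$ is at least $\pi^2/2$, because $\nu\ge1$. It is also at least $\pi^2/2+\Lambda-|\sigma|-16/\pi^2$, because $\nu$ has Lipschitz constant $2/\pi^2$ and $\int|x|G\le8$.
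2. The sum over all $k\in\mathbb Z$ differs from this integral by at most $G(0)<1.77$. Indeed, the centred counting function of the mesh differs from $\int_0^x\nu$ by at most $1/2$, and $G$ has total variation $2G(0)$.
3. The mesh spacing is at least $1/\nu(0)$. The terms with $|\sigma_k|>S$ therefore add up to at most $8e^{-d}(1+\nu(0))=8/\Lambda+8/\pi^2<1.48$.

The condition $|\varphi-\theta|\le\pi/4$ holds in the whole quadrant for the rotated bonds, and on the real $w$ axis for all bonds. We may thus use Eq. (17) with $S=S_1$ and with $S=S_2$, respectively. Equation (13) then yields

$$
|\Delta|\le6.4\,e^{-\Lambda}\qquad\text{if }|\sigma|\le\tfrac\tau2+1,\quad\text{or if }\varphi=0\text{ and }|\sigma|\le S_1+2d. \tag{18}
$$

A cruder bound holds everywhere. A single rotated bond gives $1-|R|\ge2/[1+\sqrt2\cosh(\sigma-\sigma_k)]$, and hence

$$
|\Delta|\le5e^{|\sigma-\sigma_k|-|\sigma|}\qquad\text{for any }k\text{ with }|\sigma_k|\le S_1. \tag{19}
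$$

The choice $k=0$ shows that $\Delta$ is bounded in the upper half-plane.

We now distinguish two cases. If $\tau=\ln T<2\Lambda$, we take $\gamma=1/T$. On the line $\operatorname{Im}\omega=\gamma$ we have $|w|^{\pm2}\le1+4T\le5T$. Thus $|\sigma|\le\tau/2+1$, and Eq. (18) applies.

If $\tau=2\Lambda$, we take $\gamma=0$. Equation (18) covers $|\sigma|\le\Lambda+1$. For larger $|\sigma|$ we use Eq. (19) with a mesh point of the same sign as $\sigma$ and with $\Lambda\le|\sigma_k|\le\Lambda+1$. Such a point exists because $\nu\ge1$, and it gives $|\Delta|\le5e^{-\Lambda}$.

In both cases $|\Delta|\le\eta$ on the line, so Eq. (12) gives

$$
\sup_{\operatorname{Im}\omega=\gamma}|m-\lambda|\le\frac{2\eta}{1-2\eta}\le15e^{-\Lambda}. \tag{20}
$$

### 5.2 Empty leads: passivity

The layer is passive if $m$ is analytic with $\operatorname{Im}m\ge0$ in the upper half-plane. This does not follow from Eq. (20), because for $\ln T<2\Lambda$ that bound says nothing about real frequencies near the band edges. We examine $\operatorname{Im}Y_1$ on the real $\omega$ axis, where $|r|<1$ except at $\omega=\pm2$.

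Inside the band, $Y_\infty$ is positive imaginary and $\operatorname{Re}[(1+r)/(1-r)]>0$. Hence $\operatorname{Im}Y_1>0$.

Outside the band, $w$ and $Y_\infty$ are real. For $|\sigma|\le S_1+2d$, Eq. (18) gives $\operatorname{Im}Y_1\ge-6.4e^{-\Lambda}$. For the remaining frequencies we use

$$
\operatorname{Im}Y_1=\frac{2Y_\infty\operatorname{Im}r}{|1-r|^2}.
$$

Let $\sigma<-S_1-2d$, so that $Y_\infty>0$. The unrotated bonds contribute nonnegative factors to $r$. For a rotated bond, $x=w/|q_j|\le1/(4\Lambda^2)$, and its factor has the phase

$$
2\arctan\frac{\sqrt2\,x}{1-x^2}\in(0,4x).
$$

There are at most $\Lambda^2$ rotated bonds, so the total phase lies in $(0,1)$. Hence $\operatorname{Im}r\ge0$ and $\operatorname{Im}Y_1\ge0$. For $\sigma>S_1+2d$ the same calculation applies with $x=|q_j|/w$. Both $Y_\infty$ and the phases change sign, and again $\operatorname{Im}Y_1\ge0$.

This explains the unrotated bonds. Outside the band they make $r$ negligible wherever its phase could have the wrong sign.

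The rational function $p=Y_1-\omega/2+i\eta=\lambda+\Delta+i\eta$ is bounded in the upper half-plane. We have just shown that $\operatorname{Im}p\ge0.6e^{-\Lambda}$ on the real axis. By the maximum principle this holds in the whole closed half-plane. There, $m=-1/(\omega+p)$ has no poles and a positive imaginary part. Equations (9) and (20) now bound the error by $41e^{-\Lambda}$.

We next use the positive-real lemma, in the form given in Ref. [13] and in Theorem 1(c) of Ref. [14]. It concerns a rational function of degree $n$ that vanishes at infinity, has all its poles in the open lower half-plane, and has a nonnegative imaginary part in the upper one. Every such function can be written as

$$
m(\omega)=e^\dagger(D-\omega)^{-1}e,\qquad D=h-\tfrac i2vv^\dagger, \tag{21}
$$

with a Hermitian $n\times n$ matrix $h$ and vectors $e,v\in\mathbb C^n$. In our case $n\le M$, and $e$ is a unit vector because $m\simeq-1/\omega$ at infinity.

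Orthonormalize the sequence $e,v,he,hv,h^2e,\dots$. In the resulting basis $e$ is the first site, $v$ is supported on the first two sites, and $h$ has hopping range at most two.

**Result 1.** *For $\Lambda\ge12$ and $1\le T\le\infty$, the layer defined by Eqs. (10) and (15) has the size (16) and an error of at most $41e^{-\Lambda}$. It has the same response as a Hermitian chain of at most $M$ sites with nearest- and next-nearest-neighbour hopping and a single loss channel.*

The choice $\Lambda=\ln\varepsilon^{-1}+4$ proves the upper bound in Eq. (2).

### 5.3 Empty leads: no smaller absorber exists

Now let $\Lambda=\ln\varepsilon^{-1}$ be large. We may assume that $T$ is finite, since an absorber for $T=\infty$ works on every finite interval. We construct many independent signals that the lead remembers with an amplitude above $\varepsilon$.

Let $\Gamma$ be the Hankel operator with kernel $K(t+t')$ on $L^2(0,\infty)$. It maps past inputs to future outputs, and $\|\Gamma\|\le1$. Let $P$ be the restriction to $(0,T/2)$. If the input equals $f(T/2-t)$ before $T/2$ and vanishes afterwards, the exact output on $(T/2,T)$ is $iP\Gamma Pf$, shifted by $T/2$.

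*Test signals.* We use the mesh (14) with $\Lambda$ replaced by $\Lambda_1=\Lambda-7\ln\Lambda$, and keep the $n$ points with

$$
|\sigma_k|\le S=\min\Big(\Lambda_1,\ \frac12\ln\frac{T}{4\Lambda^3}\Big).
$$

If $S<0$, then $M_0=O(\Lambda\ln\Lambda)$ and there is nothing to prove. Otherwise

$$
M_0(T,\Lambda)-C\Lambda\ln\Lambda\le n\le\Lambda^2. \tag{22}
$$

We represent a signal $f$ by a function $\phi$ through

$$
F(\omega)=\int_0^\infty f(t)e^{-i\omega t}dt=\frac{1+iz}{2}\,\phi(z),\qquad z=i\,\frac{\omega-2}{\omega+2}.
$$

Then $\|f\|^2=\|\phi\|^2:=\frac1{2\pi}\int_{\mathbb R}|\phi(iy)|^2dy$. Let $\mathcal V$ be the $n$-dimensional space of signals for which $\phi$ is a linear combination of the functions $1/(z+z_k)$, where $z_k=e^{2\sigma_k}$.

*A positive form.* For $f\in\mathcal V$, let $\tilde f\in\mathcal V$ correspond to $\tilde\phi(z)=\overline{\phi(\bar z)}$. It has the same norm as $f$. Equation (6) gives

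$$
\int_0^\infty\tilde f\,\Gamma f\,dt=\frac2\pi\int_0^\infty(\tilde\phi\phi)(-iy)\frac{\sqrt y\,dy}{1+y}=\frac{2i}{\pi}\int_0^\infty|\phi(z)|^2\frac{e^{i\pi/4}\sqrt z}{1+iz}\,dz.
$$

In the last step the contour was rotated through the fourth quadrant of the $z$ plane. The integrand is analytic there and decays at least as $|z|^{-5/2}$. For $z>0$, the real part of $e^{i\pi/4}/(1+iz)$ is at least $1/[\sqrt2(1+z)]$. Therefore

$$
\Big|\int_0^\infty\tilde f\,\Gamma f\,dt\Big|\ge\frac{\sqrt2}{\pi}I,\qquad I=\int_0^\infty|\phi(z)|^2\frac{\sqrt z}{1+z}\,dz. \tag{23}
$$

*A lower bound on $I$.* For $1\le\alpha\le1+1/n$, Lagrange interpolation gives $\phi=\sum_k\phi(\alpha z_k)L_k$ with

$$
L_k(z)=\frac{(1+\alpha)z_k}{z+z_k}\prod_{j\ne k}\frac{z-\alpha z_j}{z+z_j}\;\frac{\alpha z_k+z_j}{\alpha(z_k-z_j)}.
$$

On the imaginary axis, the first fraction in the product has modulus at most $\alpha$. The second has modulus at most $\coth|\sigma_k-\sigma_j|$. Since $\alpha^n<3$ and $\|1/(z+z_k)\|^2=1/(2z_k)$, we find

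$$
\|L_k\|^2\le Cz_k\prod_{j\ne k}\coth^2|\sigma_k-\sigma_j|.
$$

The function $\ln\coth|x|$ decreases with $|x|$, has the integral $\pi^2/4$, and has a finite first absolute moment. Each mesh interval carries unit mass of $\nu$. We bound the term $j$ by the integral over the adjacent interval on the side of $\sigma_k$, and obtain

$$
2\sum_{j\ne k}\ln\coth|\sigma_k-\sigma_j|\le2\int\nu(x)\ln\coth|x-\sigma_k|\,dx\le\frac{\pi^2}{2}\nu(\sigma_k)+C.
$$

Thus $\|L_k\|^2\le Cz_ke^{\Lambda_1-|\sigma_k|}$. We also have $e^{-|\sigma_k|}\le C\sqrt{\alpha z_k}/(1+\alpha z_k)$. The Cauchy-Schwarz inequality yields

$$
\|\phi\|^2\le Cne^{\Lambda_1}\sum_kz_k|\phi(\alpha z_k)|^2\frac{\sqrt{\alpha z_k}}{1+\alpha z_k}.
$$

The average over $\alpha$ of each of the $n$ terms is at most $nI$. Hence

$$
I\ge c\,n^{-3}e^{-\Lambda_1}\|f\|^2\ge c\,\Lambda\varepsilon\|f\|^2. \tag{24}
$$

*Localization in time.* For $f\in\mathcal V$, the function $F$ is rational and vanishes at infinity. Its poles are simple and lie among $n$ points $\omega_k$ with $\operatorname{Im}\omega_k=2/\cosh2\sigma_k\ge2e^{-2S}$. Put

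$$
W(\omega)=\prod_k\frac{\omega-\bar\omega_k}{\omega-\omega_k},\qquad \beta=\frac{e^{-2S}}{n}.
$$

On the line $\operatorname{Im}\omega=\beta$ we have $|W|\le[(2n+1)/(2n-1)]^n\le3$. The quotient $F/W$ belongs to the Hardy space of the upper half-plane and has the modulus of $F$ on the real axis. Its $L^2$ norm on the line is therefore at most that of $F$ on the real axis. This shows that $\|e^{\beta t}f\|\le3\|f\|$. Since $\beta T/2\ge2\Lambda$, we obtain

$$
\|(1-P)f\|\le3\varepsilon^2\|f\|. \tag{25}
$$

We apply Eq. (25) to both $f$ and $\tilde f$, and combine it with Eqs. (23) and (24). For large $\Lambda$ and every nonzero $f\in\mathcal V$,

$$
\|P\Gamma Pf\|\ge(c\Lambda\varepsilon-6\varepsilon^2)\|f\|>\varepsilon\|f\|. \tag{26}
$$

*Counting dimensions.* The last step is the antipodal argument from the theory of nonlinear widths [16]. Suppose that an absorber of size $M<n$ satisfies Eq. (8). Its state at the time $T/2$ defines a continuous map from the unit sphere $S^{2n-1}$ of $\mathcal V$ to $\mathbb R^{2M}$. By the Borsuk-Ulam theorem, some pair $\pm f$ produces the same state, and hence the same output after $T/2$. The two exact outputs differ in norm by $2\|P\Gamma Pf\|>2\varepsilon$, which contradicts Eq. (8). Thus $M\ge n$, and Eq. (22) completes the proof of Eq. (2).

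*The $L^1$ error.* Reference [11] measures the error by $\int_0^T|K_M-K|\,dt$. This quantity bounds the error (8) by Young's inequality, so our lower bound applies to it as well.

For the upper bound we use the fact that the $L^1$ norm of an integrable kernel is at most twice the sum of the singular values of its Hankel operator [17]. We apply it to $e^{-\gamma t}(K_M-K)$, with $\gamma$ as in Sec. 5.1. By Eq. (20), every singular value is at most $15e^{-\Lambda}$. The contribution of $K_M$ has rank at most $M$, and $e^{-\gamma t}$ is a contraction. The singular value with index $M+j$ is therefore at most the $j$th singular value of $\Gamma$. The latter is at most $Ce^{-c\sqrt j}$, by Result 1 with $T=\infty$. Summation gives

$$
\int_0^T|K_M-K|\,dt\le C\Lambda^2e^{-\Lambda},
$$

and the prefactor is removed by increasing $\Lambda$ by $O(\ln\Lambda)$.

**Result 2.** *Equation (2) holds uniformly in $1\le T\le\infty$. The same formula gives the minimal size of a passive linear absorber. It also gives the minimal number of exponentials, and of coupled Lindblad modes, needed to approximate $K$ to within $\varepsilon$ in $L^1(0,T)$.*

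### 5.4 Populated leads

In the truncated Wigner setting of Ref. [2], the lead sites start with independent complex Gaussian amplitudes of mean square $1/2$. These add to Eq. (6) a circular Gaussian noise with covariance $K(t-t')/2$. In Ref. [2] it is evaluated as a sum of Bessel functions over the lead.

A passive layer generates this noise locally. Let the amplitudes $\chi$ of the chain (21) obey

$$
d\chi=-i(D\chi-ef)\,dt+\frac{v}{\sqrt2}\,dZ, \tag{27}
$$

where $Z$ is a complex Wiener process with $\langle|dZ|^2\rangle=dt$. Take $\chi(0)$ to be circular Gaussian with covariance $\frac12\mathbb 1$. For $f=0$ this covariance is stationary, because $-i(D-D^\dagger)+vv^\dagger=0$.

The output $e^\dagger\chi$ therefore equals $\mathcal Af$ plus a circular Gaussian noise with covariance $K_M(t-t')/2$, where $K_M(-t)=\overline{K_M(t)}$. Define

$$
(Ef)(t)=\int_0^t(K_M-K)(t-t')f(t')\,dt'. \tag{28}
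$$

If the layer has error at most $\varepsilon$, then $\|E\|\le\varepsilon$. The two covariance operators on $L^2(0,T)$ differ by $(E+E^\dagger)/2$, and hence by at most $\varepsilon$ in norm. One white noise per lead thus replaces the sum over the initial populations.

### 5.5 Interacting quantum dot

We return to an initially empty chain and a finite $T$, and attach a layer with error at most $\varepsilon$ to each end of $\mathcal Q$.

*Mean-field dynamics.* In the realization (21), only the source can increase the total norm. The solution therefore exists for all times and obeys $\sum_{\ell\in\mathcal Q}|\psi_\ell|^2\le\bar N$ up to the time $T$, whatever the interaction.

Continue this solution into the infinite leads by solving the exact lead equations with its boundary values. The result solves Eq. (5) with an additional source on the sites $1$ and $L$, whose $L^2(0,T)$ norm is at most $\varepsilon(T\bar N)^{1/2}$. By Gronwall's inequality, its $\ell^2$ distance from the exact solution is at most

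$$
\varepsilon T\bar N^{1/2}\exp(2g_{\max}n_{\max}T).
$$

Here $g_{\max}=\max_\ell|g_\ell|$, and $n_{\max}$ bounds the on-site densities of both solutions. The exponential allows for dynamical instabilities of Eq. (5). We now show that it is absent in the quantum problem.

*Many-body dynamics.* For each boundary site $j\in\{1,L\}$, replace the lead by a vector $\hat c_j$ of at most $M$ bosonic modes, initially empty. Let $\hat H_S$ be the part of Eq. (3) that acts on $\mathcal Q$ and the reservoir, and consider

$$
\dot\rho=-i\Big[\hat H_S+\sum_j\big(\hat c_j^\dagger h\hat c_j-\hat a_j^\dagger\hat c_{j,1}-\hat c_{j,1}^\dagger\hat a_j\big),\rho\Big]+\sum_j\Big(\hat L_j\rho\hat L_j^\dagger-\tfrac12\{\hat L_j^\dagger\hat L_j,\rho\}\Big),\qquad \hat L_j=v^\dagger\hat c_j. \tag{29}
$$

The perturbation bounds for Gaussian baths of Refs. [18, 19] involve the norm of the coupling operator. Here that norm is $\sqrt N$, which diverges in the atom-laser limit. We instead adapt the interpolation argument familiar from the comparison of Gaussian processes.

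Damped linear modes in the vacuum induce the same reduced dynamics as a free bosonic field in the vacuum with the same two-time correlation function [20]. Each layer can thus be replaced by a free field of spectral density $\operatorname{Im}m(\omega)/\pi\ge0$.

We work in the interaction picture of the free fields. Let $\hat\xi^{(0)}_j(t)$ be the field of the true lead and $\hat\xi_j^{(1)}(t)$ that of the layer. They are independent, and their commutators $[\hat\xi(t),\hat\xi^\dagger(t')]$ equal $K(t-t')$ and $K_M(t-t')$, respectively. For $0\le\vartheta\le\pi/2$, define

$$
\hat H_\vartheta(t)=\hat H_S-\sum_j\big(\hat a_j^\dagger\hat\xi_j(t)+\text{h.c.}\big),\qquad \hat\xi_j=\cos\vartheta\,\hat\xi_j^{(0)}+\sin\vartheta\,\hat\xi_j^{(1)}.
$$

The two endpoints yield the exact reduced state $\rho_{\mathcal Q}(T)$ and its approximation $\rho^M_{\mathcal Q}(T)$. The Hamiltonian conserves the particle number. On the space of at most $N$ particles it is bounded and continuous in $t$, which justifies the differentiations below.

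Both reduced states commute with the number of atoms in $\mathcal Q$. To find their trace distance it suffices to test Hermitian operators $\hat O$ on $\mathcal Q$ that commute with this number and satisfy $\|\hat O\|\le1$.

Let $\hat U(t)$ be the propagator and $\Psi$ the initial state. Write $\hat X^{[t]}=\hat U^\dagger(t)\hat X\hat U(t)$, and set

$$
\Phi=\hat O^{[T]}\Psi,\qquad x_j(t)=\hat a_j^{[t]}\Psi,\qquad y_j(t)=\hat a_j^{[t]}\Phi.
$$

We first bound $x$ and $y$. Let $\hat N_c$ count the atoms outside the reservoir. Only the outcoupling term changes this number. Every $N$-particle solution $\Theta(t)$ of the Schrödinger equation with $\|\Theta\|\le1$ therefore satisfies

$$
\Big|\frac{d}{dt}\|\hat N_c^{1/2}\Theta\|^2\Big|\le2|\kappa|\sqrt N\,\|\hat N_c^{1/2}\Theta\|.
$$

Integrating forward gives $\|\hat N_c^{1/2}\hat U(t)\Psi\|\le\bar N^{1/2}$. Since $\hat O$ commutes with $\hat N_c$, the solution $\hat U(t)\Phi$ obeys the same bound at $t=T$. Integrating backward shows that it obeys twice this bound at earlier times. With norms that include the sum over $j$ and the integral over $t$, we obtain

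$$
\|x\|\le(T\bar N)^{1/2},\qquad \|y\|\le2(T\bar N)^{1/2}. \tag{30}
$$

Next put $\hat\zeta_j=\partial_\vartheta\hat\xi_j$ and $u=\sin\vartheta\cos\vartheta$. Then $[\hat\zeta_j(t),\hat\xi_j^\dagger(t')]=u(K_M-K)(t-t')$, so that

$$
\partial_{t'}\,\hat\zeta_j(t)^{[t']}=iu\,(K_M-K)(t-t')\,\hat a_j^{[t']}.
$$

We integrate this equation over $(0,t)$, $(0,T)$ and $(t,T)$. Using $\hat\zeta_j(t)\Psi=0$ and $[\hat\zeta_j(t),\hat O]=0$, we find

$$
\hat\zeta(t)^{[t]}\Psi=iu\,(Ex)(t),\qquad \hat\zeta(t)^{[t]}\Phi=iu\,\hat O^{[T]}\big((E+E^\dagger)x\big)(t)-iu\,(E^\dagger y)(t). \tag{31}
$$

Here $E$ is the operator (28). It has the same norm on functions with values in a Hilbert space. Duhamel's formula, together with Eqs. (30) and (31), gives

$$
\begin{aligned}
\big|\partial_\vartheta\langle\Psi|\hat O^{[T]}\Psi\rangle\big|&\le2\Big|\sum_j\int_0^T\Big(\langle y_j(t)|\hat\zeta_j(t)^{[t]}\Psi\rangle+\langle\hat\zeta_j(t)^{[t]}\Phi|x_j(t)\rangle\Big)dt\Big|\\
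&\le4u\varepsilon\|x\|\,(\|x\|+\|y\|)\le12u\,\varepsilon T\bar N.
\end{aligned}
$$

Since $\int_0^{\pi/2}u\,d\vartheta=1/2$, we arrive at the following bound.

**Result 3.** *For all $N$, $L\ge2$, $\mu$, $V_\ell$ and $g_\ell$, the Lindblad equation (29) reproduces the state of the scattering region with*

$$
\|\rho_{\mathcal Q}(T)-\rho^M_{\mathcal Q}(T)\|_1\le6\,\varepsilon\,T\bar N. \tag{32}
$$

The bound stays finite in the atom-laser limit. For constant $\kappa$, a trace-norm error $\delta$ is guaranteed by $\varepsilon=\delta/(6N|\kappa|^2T^3)$. At fixed $\delta$ and $N|\kappa|^2$, it then follows from Eq. (16) that $[11/(2\pi^2)+o(1)]\ln^2T$ modes per lead suffice as $T\to\infty$.

## 6 Conclusions

Exterior complex scaling, carried out on the lattice with the bond lengths (15), is an absorber of asymptotically minimal size for the waveguide of Ref. [2]. For $\ln\ln\varepsilon^{-1}\ll\ln T\ll\ln\varepsilon^{-1}$, that size is $(2/\pi^2)\ln T\ln\varepsilon^{-1}$ to leading order. It saturates at $(2/\pi^2)\ln^2\varepsilon^{-1}$ when $T$ reaches $\varepsilon^{-2}$. For this lead, the bound of Ref. [11] is thereby replaced by a sharp law that includes the intermediate regime. To leading order, passivity costs nothing, and nonlinear or time-dependent absorbers gain nothing. The same layer can be used in mean-field, truncated Wigner and many-body calculations.

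These results have three limitations. The constants in the remainder of Eq. (16) have not been optimized, so at moderate accuracy the lengths are better chosen directly from the exact formulas (11) and (12). Optimality refers to the response of the lead, and the mode count after Eq. (32) is shown only to be sufficient for the many-body state. Finally, the truncation of occupation numbers and bond dimensions in a matrix product state calculation requires a separate analysis.
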